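\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{{\mathbb Q_p}}\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Zpbar}{\overline{\mathbb Z}_p}
\newcommand{\OO}{\mathcal O}\newcommand{\TT}{\mathbb T}
\newcommand{\fX}{\mathfrak X}\newcommand{\fW}{\mathfrak W}
\newcommand{\fQ}{\mathfrak Q}\newcommand{\fa}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}\newcommand{\rhobar}{\overline\rho}
\newcommand{\rbar}{\overline r}\newcommand{\uk}{{\underline k}}
\newcommand{\un}{{\underline n}}\newcommand{\vv}{{\mathbf v}}
\newcommand{\br}[1]{[\![#1]\!]}\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
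\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Art}{Art}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gap}{gap}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sel}{Sel}

\title[Density of points of prescribed types]{Zariski density of potentially crystalline points of prescribed types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which sets of regular Hodge--Tate weights and inertial types give a Zariski dense set of potentially crystalline points in a local Galois deformation space with fixed determinant. In the spectrum of the deformation ring every infinite set does. In the rigid generic fibre the answer is a condition on entire functions of the weights. Nothing is assumed about the prime, the $p$-adic field or the residual representation.
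\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be any prime, let $F/\Qp$ be finite, and let $L$ be a large coefficient field with integers $\OO$, uniformizer $\varpi$ and residue field $k$. Given a continuous $\rhobar:G_F\to\GL_d(k)$ with $d\ge2$, we write $R$ for its framed deformation ring and $\fX=(\Spf R)^{\rm rig}$. Imposing as determinant a de Rham lift $\psi:G_F\to\OO^\times$ of $\det\rhobar$ gives $R^\psi$ and $\fX^\psi$. B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP2} proved that the crystalline points of all regular weights, taken together, are Zariski dense in $\fX$, and in $\fX^\psi$ if $\psi$ is crystalline. We ask which weights and inertial types suffice.

A \emph{type} is a pair $\vv=(\uk,\tau)$, where $\tau$ is a $d$-dimensional inertial type and $\uk=(k_{\sigma,1}\ge\dots\ge k_{\sigma,d})_{\sigma\in\Sigma}$ is a tuple of Hodge--Tate weights, indexed by the set $\Sigma$ of embeddings $F\hookrightarrow L$. The differences $k_{\sigma,i}-k_{\sigma,i+1}$ are the \emph{gaps}. They form a point $\gap(\uk)$ of the rigid analytic affine space $\mathbb A$ of dimension $(d-1)|\Sigma|$. The type is \emph{regular} if no gap is zero. The determinant of a potentially crystalline representation of type $\vv$ is given on $\OO_F^\times$ by
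\[\omega_\vv(x)=\det\tau(\Art_Fx)\prod_\sigma\sigma(x)^{k_{\sigma,1}+\dots+k_{\sigma,d}},\]
and we call $\vv$ \emph{compatible} with $\psi$ if $\omega_\vv=\psi\circ\Art_F|_{\OO_F^\times}$. For a set $\Lambda$ of types, let $\cS_\Lambda\subset\fX$ be the set of potentially crystalline points with type in $\Lambda$, and let $\cS^\psi_\Lambda=\cS_\Lambda\cap\fX^\psi$.

\begin{thm}\label{A}
Let $\Lambda$ be a set of regular types compatible with $\psi$. Then $\cS^\psi_\Lambda$ is Zariski dense in $\Spec R^\psi$ if and only if $\Lambda$ is infinite.
\end{thm}

Thus a non-zero element of $R^\psi$ vanishes on only finitely many of the regular potentially crystalline deformation spaces. There are many more analytic functions than elements of $R^\psi$, and for them the answer is different.

\begin{thm}\label{B}
Let $\Lambda$ be any set of types compatible with $\psi$. The following are equivalent.
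\begin{enumerate}
\item $\cS^\psi_\Lambda$ is Zariski dense in $\fX^\psi$.
\item There is no non-zero entire function $g$ on $\mathbb A$ such that, for each $\tau$, we have $g(\gap(\uk))=0$ for all but finitely many $\uk$ with $(\uk,\tau)\in\Lambda$.
\end{enumerate}
\end{thm}

For $d=2$ and $F=\Qp$, condition (2) says that some inertial type occurs infinitely often in $\Lambda$.

To let the determinant vary, let $\mathcal W$ be the rigid space of characters of $\OO_F^\times$ lifting $\det\rhobar\circ\Art_F$, let $\fW=\mathcal W\times\mathbb A$, and put $w(\vv)=(\omega_\vv,\gap(\uk))$. A type can occur in $\fX$ only if $w(\vv)\in\fW$.

\begin{thm}\label{C}
Let $\Lambda$ be a set of types which involves finitely many inertial types and has $w(\Lambda)\subset\fW$. Then $\cS_\Lambda$ is Zariski dense in $\fX$ if and only if $w(\Lambda)$ is Zariski dense in $\fW$.
\end{thm}

The two theorems of \cite{BIP2} are the cases of Theorems \ref{B} and \ref{C} in which $\tau$ is trivial and all regular weights are allowed. Theorem \ref{A} has the following consequences.

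\begin{cor}\label{D}
\begin{enumerate}
\item All but finitely many regular types compatible with $\psi$ are types of potentially crystalline lifts of $\rhobar$ with determinant $\psi$.
\item For each regular $\uk$, the potentially crystalline points of weight $\uk$ with irreducible Weil--Deligne representation are Zariski dense in $\Spec R$.
\end{enumerate}
\end{cor}

Regularity cannot simply be dropped from Theorem \ref{A}. Indeed, if $\rhobar$ is absolutely irreducible, $\uk=0$ and $\tau$ is a sum of characters which extend to $G_F$, then there is no point of type $(\uk,\tau)$. We do not decide which sets of irregular types are dense in $\Spec R^\psi$.

The proofs have three steps and, unlike those of \cite{BIP2}, use automorphic forms. A regular type $\vv$ determines a locally algebraic representation $V_\vv$ of $K=\GL_d(\OO_F)$. We first show that a measure on $K$ which kills infinitely many $V_\vv$ with a common central character kills every function with that central character. There is a parallel statement for locally analytic distributions, and this is where entire functions appear.

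Next we need a patched module, which turns functions on $\fX$ into distributions on $K$. The one in \cite{CEG} requires $p\nmid2d$. We construct one for every $p$ when $\rhobar$ is semisimple, starting from a global representation induced from a character. Its residual image need not be adequate. We bound a Krull dimension instead of a tangent space, using Taylor--Wiles primes transversally to the locus of induced deformations and class field theory along it.

Finally, a general $\rhobar$ degenerates to its semisimplification along a curve in characteristic $p$. Localizing the patched module at this curve produces enough linear maps $R\to\OO\br K$ to carry the first step over to $\fX$. The converse implications come from Sen's polynomial and from the fact that only finitely many inertial types occur on an affinoid.

We now describe earlier work. The density of crystalline points was established in increasing generality by Colmez \cite{Col}, Kisin \cite{Kis10}, Chenevier \cite{Che}, Nakamura \cite{Nak} and Iyengar \cite{Iye}, and in full in \cite{BIP2}, where congruence conditions on the weights are also treated. We use their infinite fern. For a fixed weight and varying $\tau$, Hellmann and Schraen \cite{HS} proved the density of crystabelline points in $\Spec R$ under hypotheses on $\rhobar$. Emerton and Pa\v{s}k\=unas \cite{EP} treated supercuspidal points, and from them we take the idea of deducing density from a faithful module which is projective over $\OO\br K$. Corollary \ref{D}(2) for $p\nmid2d$ is \cite[Theorem 1.6(3)]{BIP1}. Bao \cite{Bao} studies the limit of crystalline deformation rings of growing weight for $d=2$, $F=\Qp$ and $p\ge5$. Our first step is close in spirit to the faithfulness theorems for Iwasawa algebras of Ardakov--Wadsley \cite{AW} and Mann \cite{Man}, and it borrows a substitution argument from Chai \cite{Chai}.

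\subsection{Notation}
The map $\Art_F$ sends uniformizers to geometric Frobenius elements, and $\cyc$ has Hodge--Tate weight $1$. Let $t_F$ be the number of roots of unity in $F$. For $\un\in\ZZ^\Sigma$, we write $\uk+\un$ for $(k_{\sigma,i}+n_\sigma)$. Our theorems are unaffected by finite extensions of $L$, which we make freely. Points are $\Qpbar$-points. The spaces $\fX$, $\fX^\psi$ and $\fW$ are quasi-Stein, so their closed analytic subsets are cut out by global functions.

By \cite[Theorems 1.1, 1.2, 1.5]{BIP1}, $\fX$ is the disjoint union of normal irreducible spaces $\fX^\chi=(\Spf R^\chi)^{\rm rig}$ of dimension $d^2(1+|\Sigma|)$, where $\chi$ is the restriction of the determinant to $\mu_{p^\infty}(F)$. Moreover $R^\psi$ is an $\OO$-flat normal domain of relative dimension $(d^2-1)(1+|\Sigma|)$. The same characters $\chi$ index the components $\fW^\chi=\mathcal W^\chi\times\mathbb A$ of $\fW$.

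Let $I_\vv\subset R$ be the ideal of elements vanishing at all points of type $\vv$. By \cite[Theorems 2.7.6, 3.3.8]{Kis08}, it defines a smooth subspace $\fX^\vv$ whose points are those of type $\vv$ and their conjugates over $L$. Its components have dimension at most
\[e:=d^2+|\Sigma|\,d(d-1)/2,\]
with equality for regular $\vv$. Unramified twisting shows that
\begin{equation}\label{small}
\dim(\fX^\vv\cap\fX^\psi)\le e-1<\dim\fX^\psi.
\end{equation}
We abbreviate the type $(\uk,1)$ to $\uk$.

Put $G=\GL_d(F)$, and let $K_1\subset K$ be the first congruence subgroup and $Z\subset K$ the centre. Let $W_\tau$ be the smooth irreducible representation of $K$ from \cite[Theorem 3.7]{CEG}: the parameter of an irreducible smooth representation of $G$ containing $W_\tau$ has inertial type $\tau$ and zero monodromy. For regular $\uk$, let $V_\uk$ be the algebraic representation of highest weight $(k_{\sigma,i}+i-1)$, and let $V_\vv=V_\uk\otimes W_\tau$. This is an absolutely irreducible representation of $K$ with central character $\widetilde\omega_\vv$, where $\widetilde\omega:=\omega\cdot N_{F/\Qp}^{d(d-1)/2}$. We write $D(K)$ for the algebra of locally $\Qp$-analytic distributions on $K$.

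\section{Annihilators of locally algebraic representations}

A distribution kills a finite dimensional representation exactly when it vanishes on its matrix coefficients. We begin by writing down many of these.

For $a,b\in\GL_d(\Zpbar)^\Sigma$ and $g\in K$, let $u_{\sigma,i}(g)$ be the leading $i\times i$ minor of $a_\sigma\sigma(g)b_\sigma$. Let $\mathcal P_{\sigma,i}$ be the algebra generated by the functions $u/u_{\sigma,i}$, where $u$ runs over the $i\times i$ minors of the first $i$ columns of this matrix. Call $(a,b)$ \emph{generic} if all $u_{\sigma,i}$ take values in $\Zpbar^\times$ and each $\mathcal P_{\sigma,i}$ with $i<d$ separates the points of $K/Z$.

\begin{lem}\label{generic}
Generic pairs are Zariski dense in $\GL_d^\Sigma\times\GL_d^\Sigma$.
\end{lem}
\begin{proof}
The image of $K$ in $\GL_d(\overline k)^\Sigma$ is finite, so the first condition holds on the preimage of a non-empty Zariski open subset of the special fibre.

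The second holds if no non-scalar $\sigma(g)$ stabilizes the span of the first $i$ columns of $b_\sigma$. Stabilizing this span amounts to the vanishing at $b_\sigma$ of certain polynomials over $L$ of degree $i+1\le d$, and these are not all zero if $g$ is not scalar. So it suffices that no non-zero polynomial over $L$ of degree at most $d$ vanishes at $b_\sigma$. Such $b$ are $p$-adically dense: choose each entry of degree greater than $d$ over the field generated by $L$ and the previous entries.
\end{proof}

Fix a generic pair, defined over $L$. Put $m_{\sigma,i}=k_{\sigma,i}-k_{\sigma,i+1}-1$ for $i<d$, put $m_{\sigma,d}=k_{\sigma,d}+d-1$, and let
\[\Phi_\uk=\prod_{\sigma,i}u_{\sigma,i}^{m_{\sigma,i}}.\]
A regular function on $\GL_d^\Sigma$ which transforms under right translation by upper triangular matrices through the highest weight of $V_\uk$ is a matrix coefficient of $V_\uk$. Hence, for regular $\uk$ and $i<d$,
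\begin{equation}\label{coeff}
P\Phi_\uk\text{ is a matrix coefficient of }V_\uk\text{ if }P\in\mathcal P_{\sigma,i}\text{ has degree at most }m_{\sigma,i}.
\end{equation}
Call a set of weights \emph{bounded} if its image under $\gap$ is finite.

\begin{lem}\label{local}
Suppose that $\lambda\in D(K)$ kills $V_\uk$ for all $\uk$ in a set $\Lambda_0$ of regular weights. Then for $\uk\in\Lambda_0$ outside a bounded subset, $\lambda(1_U\Phi_\uk)=0$ for every compact open $U\subset K/Z$.
\end{lem}
\begin{proof}
Choose $n\ge1$ with $(\OO^\times)^n\subset1+p^2\OO$. Splitting $\Lambda_0$ into finitely many parts, we may assume that its elements have $m=m_0+ny$, with $m_0$ fixed and $y\in\ZZ^{d|\Sigma|}$. Then $\Phi_\uk$ is the value at $y$ of a locally analytic function $\Phi:K\to L\langle y\rangle$.

Let $Y$ be one of the finitely many irreducible components of the Zariski closure of $\Lambda_0$ in $\operatorname{Sp}L\langle y\rangle$. If all gaps are constant on $Y$, we discard $\Lambda_0\cap Y$. Otherwise some $m_{\sigma,i}$ with $i<d$ is not constant on $Y$. Its values on $\Lambda_0$ are non-negative integers, so for every $j$ the points of $\Lambda_0\cap Y$ with $m_{\sigma,i}\ge j$ are Zariski dense in $Y$. By \eqref{coeff}, the function $\lambda(P\Phi)\in L\langle y\rangle$ vanishes on $Y$ for every $P\in\mathcal P_{\sigma,i}$.

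It remains to approximate $1_U$ by such $P$ in the locally analytic topology. Kaplansky's Stone--Weierstrass theorem gives $P$ with $|P-1_U|\le|p|$ on $K$. On each ball of a fine enough partition of $K$, the function $P-1_U$ is then rigid analytic of Gauss norm less than $1$. Iterating $P\mapsto3P^2-2P^3$ gives a sequence which converges to $1_U$ in these Gauss norms.
\end{proof}

\begin{defi}
A set $\Lambda$ of types with $w(\Lambda)\subset\fW^\chi$ is \emph{ample} if $w(\Lambda)$ remains Zariski dense in $\fW^\chi$ whenever, for each $\tau$, we remove the $(\uk,\tau)$ with $\uk$ in some bounded set depending on $\tau$.
\end{defi}

\begin{prop}\label{dist}
Let $\Lambda$ be ample. If $\lambda\in D(K)$ kills $V_\vv$ for all regular $\vv\in\Lambda$, then it kills $V_\uk$ for all regular $\uk$ with $w(\uk)\in\fW^\chi$.
\end{prop}
\begin{proof}
The product of the gaps vanishes at the irregular types, so we may discard them. Fix a generic pair and a locally analytic $\zeta:K\to Z$ with $\zeta(zg)=z\zeta(g)$, for instance the first unit entry of the first row. Then $v_{\sigma,i}=u_{\sigma,i}/\sigma(\zeta)^i$ is a function on $K/Z$.

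The derivative of $\omega_\vv$ determines $\sum_ik_{\sigma,i}$, so the $k_{\sigma,i}$ and $m_{\sigma,i}$ extend to analytic functions on $\fW$. Let $\omega$ be the universal character on $\mathcal W$. For an affinoid $\Omega\subset\fW^\chi$, a small enough compact open $U\subset K/Z$ and $g_0\in U$, the formula
\[\Psi_{U,g_0}=1_U\cdot\widetilde\omega(\zeta)\prod_{\sigma,i}\exp\bigl(m_{\sigma,i}\log(v_{\sigma,i}/v_{\sigma,i}(g_0))\bigr)\]
defines a locally analytic function $K\to\OO(\Omega)$. If $U$ is partitioned into sets $U_j\ni g_j$, then $\Psi_{U,g_0}$ is an $\OO(\Omega)$-linear combination of the $\Psi_{U_j,g_j}$. So the common zero set of the functions $\lambda(\Psi_{U,g_0})$ does not depend on how small we require $U$ to be. These sets glue to a closed analytic subset $\mathcal Z\subset\fW^\chi$.

At $w(\uk,\tau)$, and for small $U$, the function $\Psi_{U,g_0}$ equals $1_U\phi\,\Phi_\uk$ for a matrix coefficient $\phi$ of $W_\tau$. Apply Lemma \ref{local} to the distributions $\phi\lambda$, with $\phi$ running over a basis of these coefficients. It shows that $\mathcal Z$ contains $w(\uk,\tau)$ for all $(\uk,\tau)\in\Lambda$ with $\uk$ outside a bounded set depending on $\tau$. Hence $\mathcal Z=\fW^\chi$.

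Summing over a partition of $K/Z$ gives $\lambda(\Phi_\uk)=0$ whenever $w(\uk)\in\fW^\chi$. By Lemma \ref{generic}, the $\Phi_\uk$ attached to all generic pairs span the matrix coefficients of $V_\uk$.
\end{proof}

When the inertial type varies we reduce modulo $\varpi$. Fix a uniform open subgroup $H\subset\SL_d(\OO_F)$. The substitution in the next proof is taken from \cite{Chai}.

\begin{lem}\label{jets}
If $H'\subset H$ is a closed subgroup of infinite index, then $k\br H$ acts faithfully on $k\br{H/H'}$.
\end{lem}
\begin{proof}
No $h\ne1$ fixes a non-empty open subset of $X=H/H'$ pointwise. Otherwise $H'$ would contain a non-trivial closed subgroup with open normalizer. Since $H$ is torsion free and $\mathfrak{sl}_d(F)$ is a simple $\Qp$-Lie algebra, such a subgroup is open.

Identify the manifold $X$ with a compact open subset of a $\Qp$-vector space, and suppose that $\lambda$ kills $k\br X$. Call a locally analytic map $\Psi:H\times X\to\QQ_p^m$ \emph{null} if the push-forward of $\lambda$ under $\Psi(\cdot,z)$ is zero for all $z\in X$. The action map is null. We claim that if $\Psi$ is null and $\partial$ is the derivative along a coordinate vector $\varepsilon$ of $X$, then $(\Psi,\partial\Psi)$ is null.

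After scaling, both maps take values in $\ZZ_p^m$. Fix $z$. The push-forward in question has Amice transform
\[\mathcal F(Y,Y')=\int_H(1+Y)^{\Psi(h,z)}(1+Y')^{\partial\Psi(h,z)}\,d\lambda(h)\in k\br{Y,Y'},\]
where $Y$ and $Y'$ are $m$-tuples of variables. For a constant $c$, all $h$ and all large $n$,
\[\Psi(h,z+p^n\varepsilon)\equiv\Psi(h,z)+p^n\partial\Psi(h,z)\pmod{p^{2n-c}}.\]
As $\Psi$ is null, $\mathcal F(Y,Y^{p^n})$ vanishes to order at least $p^{2n-c}$. Suppose that $\mathcal F\neq0$. Let $j$ be the least $Y'$-degree of a monomial in $\mathcal F$, and $i$ the least $Y$-degree among those of $Y'$-degree $j$. For $p^n>i$, the monomials of bidegree $(i,j)$ remain distinct after the substitution, and all others acquire larger degree. So $\mathcal F(Y,Y^{p^n})$ has order exactly $i+jp^n$. This is a contradiction for large $n$, which proves the claim.

By induction, the push-forward of $\lambda$ under any finite set of Taylor coefficients of $z\mapsto hz$ at a fixed point is zero. By the first paragraph these coefficients separate the points $h\in H$. By compactness every locally constant function on $H$ factors through finitely many of them, so $\lambda=0$.
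\end{proof}

\begin{prop}\label{meas}
Let $\Lambda$ be an infinite set of regular types with the same $\omega_\vv=\omega:\OO_F^\times\to\OO^\times$. If $\lambda\in\OO\br K$ kills $V_\vv$ for all $\vv\in\Lambda$, then $\lambda$ vanishes on all continuous functions with central character $\widetilde\omega$.
\end{prop}
\begin{proof}
Suppose first that some $\tau$ occurs infinitely often. The corresponding set of weights is not bounded, because the sums $\sum_ik_{\sigma,i}$ are fixed. By Lemma \ref{local} there is a $\uk$ with $\lambda(1_U\phi\,\Phi_\uk)=0$ for all $U$ and all matrix coefficients $\phi$ of $W_\tau$. Since $\Phi_\uk$ has no zeros and the $\phi$ have no common zero, these functions span a dense subspace of the functions with central character $\widetilde\omega$.

In general, let $\mathcal D=\OO\br K\otimes_{\OO\br Z,\widetilde\omega}L$ be the dual of this function space, and let $J\subset\mathcal D$ be the common annihilator of the $V_\vv$ with $\vv\in\Lambda$. Suppose that $J\ne0$. Fix one $\tau$ occurring in $\Lambda$, and consider the infinitely many simple modules $V_{(\uk,\tau)}$ with central character $\widetilde\omega$. By the first case, a non-zero ideal of $\mathcal D$ acts non-trivially on all but finitely many of them. So the Noetherian ring $\mathcal D$ is prime, and by Goldie's theorem $J$ contains a regular element $\lambda_0$. Now $\mathcal D$ is finite free over the Noetherian domain $\OO\br H[1/p]$, so $\mathcal D/\mathcal D\lambda_0$ is a torsion module over it. Hence $J$ contains some $\lambda_1\in\OO\br H$ which is not divisible by $\varpi$.

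By the first case, infinitely many $\tau$ occur. The $W_\tau$ are distinct and have the same central character, and $HZ$ is open in $K$. So their restrictions to $H$ contain infinitely many irreducible representations. As $H$ is pro-$p$, these have the form $\Ind_{H_i}^H\theta_i$, with $\theta_i$ a character of $p$-power order. There are finitely many open subgroups of each index, and each has finite abelianization, so $[H:H_i]\to\infty$. The reduction of $\theta_i$ is trivial, and the reduction of a lattice in any $V_\uk$ has a non-zero $H$-fixed vector. Therefore $\lambda_1$ kills $k[H/H_i]$ for all $i$.

Passing to a subsequence, we find a closed subgroup $H'$ such that, for each open normal $N\subset H$, we have $H_iN=H'N$ for large $i$. If $H'$ were open, taking $N$ inside its Frattini subgroup would give $H_i=H'$ for large $i$. So $H'$ has infinite index. But $\lambda_1$ kills $k\br{H/H'}$, contrary to Lemma \ref{jets}.
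\end{proof}

\section{Patched modules for all primes}

In this section $\rho_0:G_F\to\GL_d(\OO)$ is a direct sum of representations induced from crystalline characters of unramified extensions of $F$, and its weight $\uk_0$ is regular. We write $R_0$, $\fX_0$ and $I^0_\vv$ for the objects attached to its reduction $\rhobar_0$. For a right module $M$ over $S\br K$, where $S$ is a coefficient ring, we put $M(V)=M\otimes_{S\br K}(S\otimes_\OO V)$.

\begin{thm}\label{patch}
After enlarging $L$, there are a complete local Noetherian $\OO$-algebra $R_\infty$ with residue field $k$, local homomorphisms $R_0\to R_\infty\leftarrow S=\OO\br{y_1,\dots,y_h}$, and a compact $R_\infty$-module $M$ with a continuous right action of $G$, such that:
\begin{enumerate}
\item[(P1)] $M$ is finitely generated and projective over $S\br K$.
\item[(P2)] $\dim R_\infty/\mm_{R_0}R_\infty\le h-e$.
\item[(P3)] $I^0_\vv$ kills $M(V_\vv)$ for every regular $\vv$. The spherical Hecke operators act on $M(V_\uk)$ through the coefficients of the characteristic polynomial of crystalline Frobenius, normalized as in the unramified local Langlands correspondence.
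\item[(P4)] Some point in the support of $M(V_{\uk_0})$ lies above the connected component of $\rho_0$ in $\fX_0^{\uk_0}$.
\end{enumerate}
\end{thm}

The coefficients in (P3) lie in $(R_0/I^0_\uk)[1/p]$ by \cite[Theorem 2.5.5]{Kis08}. The construction follows \cite{CEG}; the new point is (P2).

\begin{lem}\label{global}
After enlarging $L$, there are a CM field $E$, a totally real extension $N^+/E^+$ of degree $d$, and a character $\theta:G_N\to\OO^\times$, where $N=N^+E$, with $\theta\theta^c=\cyc^{1-d}$, such that the monomial representation $r=\Ind_{G_N}^{G_E}\theta$ has the following properties.
\begin{enumerate}
\item It is attached to a regular algebraic conjugate self-dual cuspidal automorphic representation $\pi$.
\item $E/E^+$ is unramified at finite places and $4\mid[E^+:\QQ]$. The places above $p$ and those where $r$ ramifies are split over $E^+$.
\item There is a place $v$ with $E_v=F$ at which $r$ is obtained from $\rho_0$ by multiplying the inducing characters by residually trivial unramified characters.
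\item $\rbar(G_{E(\zeta_{p^\infty})})$ surjects onto $S_d$ and contains the diagonal group $D=\mu_\ell^d$, for some prime $\ell>d$ different from $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $E$ with all $p$-adic places split over $E^+$ and with $E_v=F$. By weak approximation, choose $N^+$ so that its completions above $v$ are the fields from which $\rho_0$ is induced, and so that its Galois closure has group $S_d$ over $E(\zeta_{p^\infty})$. By \cite[Lemma A.2.5]{BLGGT}, there is an algebraic $\theta$ with $\theta\theta^c=\cyc^{1-d}$ which agrees on inertia above $p$ with any given de Rham characters satisfying this relation. We take the given ones above $v$, and elsewhere any which make $r$ regular.

A character of finite order can be prescribed at finitely many places \cite[Lemma 4.1.1]{CHT}. Multiplying $\theta$ by $\alpha/\alpha^c$ for such a character $\alpha$, we obtain (3). We can arrange at the same time that, at an auxiliary place split completely in $N$, the image of inertia is generated by $\operatorname{diag}(\zeta_\ell,1,\dots,1)$. This gives (4).

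For a complex conjugation $c$, we have $r(cgc)=\cyc^{1-d}(g)\,B\,{}^tr(g)^{-1}B^{-1}$ with $B$ diagonal, because $N^+$ is totally real. In particular $B$ is symmetric. So $r$ belongs to a regular, irreducible, totally odd polarized compatible system. By \cite[Theorem 5.4.1]{BLGGT}, it becomes automorphic over a Galois CM extension $E'/E$, linearly disjoint from any given finite extension. We choose the latter so large that (4) is preserved. This is possible because the image of $\rbar\times\cyc$ has open Frattini subgroup.

Automorphy ascends and descends along soluble CM extensions over which $r$ stays irreducible \cite[Lemma 2.2.2]{BLGGT}. Replace $E$ by the decomposition field in $E'$ of a place above $v$. Then (1), (3) and (4) hold. A further soluble totally real base change, split at $v$ and linearly disjoint as before, gives (2) \cite[Lemma 4.1.2]{CHT}.
\end{proof}

Let $T$ be a finite set of places of $E^+$, split in $E$, which contains those above $p$, those where $r$ ramifies, and one more. For each split place $w$ we choose a place $\tilde w$ of $E$ above it, with $v$ among the choices. For a finite set $Q$ of places of $E^+$, let $\nu_Q$ be the number of places of $N^+$ above $Q$. Choose multiplicatively independent $a_1,\dots,a_{\nu_T}$ of the form $a/a^c$, with $a$ a $T$-unit of $N$.

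Let $\nn\subset M_d(k)$ be the space of matrices with zero diagonal. It is a $G_{E^+}$-module, with $G_E$ acting by conjugation and $c$ by $X\mapsto-\overline B\,{}^tX\overline B^{-1}$. It is self-dual, and free over the group generated by any complex conjugation. The group $D$ acts on its coordinate lines by distinct non-trivial characters. So $\nn^D=0$, and $\nn$ is irreducible under $G_{E(\zeta_{p^\infty})}$.

\begin{lem}\label{TW}
Assume $(d,p)\neq(2,2)$. For every $n$ there is a set $Q$ of places outside $T$, split in $E$ and of norm $1$ modulo $p^n$, with the following properties, where $|Q|$ and $C$ do not depend on $n$.
\begin{enumerate}
\item $\rbar(\Frob_{\tilde q})$ has distinct eigenvalues for $q\in Q$.
\item No non-zero class in $H^1(G_{E^+,T},\nn(1))$ is trivial at all $q\in Q$.
\item For some places $\qq_1,\dots,\qq_{\nu_T}$ of $N$ above the $\tilde q$, the $a_j$ generate a subgroup of index at most $C$ in $\prod_ik(\qq_i)^\times/p^n$.
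\end{enumerate}
\end{lem}
\begin{proof}
Let $E_\infty=E(\zeta_{p^\infty})$, and let $E'_\infty$ be its extension cut out by $\rbar$. The elements of $\Gal(E'_\infty/E_\infty)$ with diagonal image form a normal subgroup of $\Gal(E'_\infty/E^+)$, of order prime to $p$ and without invariants on $\nn(1)$. By inflation--restriction, a non-zero class $\kappa$ restricts to a non-zero homomorphism on $G_{E'_\infty}$. Its image spans $\nn$, by irreducibility.

By our assumption $S_d$ contains a cycle of length $2$ or $3$ prime to $p$. Lift it to $\gamma\in G_{E_\infty}$. Since $\ell>d$, we can adjust $\gamma$ by an element of $D$ so that $\rbar(\gamma)$ has distinct eigenvalues. Then $(\gamma-1)\nn\ne\nn$. After multiplying $\gamma$ by an element of $G_{E'_\infty}$, we have $\kappa(\gamma)\notin(\gamma-1)\nn$. Finitely many such $\gamma$ detect all non-zero $\kappa$.

By Kummer theory, the homomorphism $G_{E'_\infty}\to\ZZ_p(1)^{\nu_T}$ attached to the $a_j$ has open image. So we can choose $\nu_T$ further elements of $G_{E_\infty}$, each mapping to an element of $D$ with distinct entries, whose Kummer images span a lattice of finite index $C$. Now take Frobenius elements which approximate all the chosen elements.
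\end{proof}

Fix such a $Q$. Let $r_Q:G_{E,T\cup Q}\to\GL_d(\TT)$ be a lift of $\rbar$ to a complete local Noetherian $\OO$-algebra which is topologically generated by the coefficients of the characteristic polynomials. Assume that $r_Q^c\cong r_Q^\vee\cyc^{1-d}$ and that the images of inertia above $Q$ are killed by $p^n$. By the Schur--Zassenhaus theorem, we may conjugate $r_Q$ so that its image contains a diagonal group lifting $D$.

Let $\TT^\square$ be the power series ring over $\TT$ in the entries of matrices $\beta_w-1$, one for each $w\in T$. The lifts $\beta_w^{-1}r_Q\beta_w$ make it an algebra over the framed deformation rings $R_w$ at the places $\tilde w$. Let $A$ be its quotient by the ideal generated by their maximal ideals.

\begin{lem}\label{fibre}
There are $d|Q|-[E^+:\QQ]\,d(d-1)/2$ elements of $\mm_A$ generating an ideal of colength at most $Ch_N$, where $h_N$ is the class number of $N$.
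\end{lem}
\begin{proof}
Over $A$ we have $r_Q=\beta_w\rbar\beta_w^{-1}$ on $G_{E_{\tilde w}}$. Let $J\subset A$ be generated by the off-diagonal entries of the $\beta_w$ and the entries of the $r_Q(g)$ in the positions where $\rbar(g)$ vanishes. Modulo $\mm_AJ$, write
\[r_Q(g)=(1+\kappa(g))r'(g),\qquad\beta_w=(1+b_w)\beta_w',\]
with $r'(g)$ monomial, $\beta'_w$ diagonal, and $\kappa(g),b_w\in\nn\otimes J/\mm_AJ$. Then $\kappa$ is a cocycle, equal to $b_w-gb_w$ on $G_{E_{\tilde w}}$.

The matrix intertwining $r_Q^c$ and $r_Q^\vee\cyc^{1-d}$ is diagonal modulo $J$, since the conjugates of $\overline\theta$ are distinct. Comparing the non-monomial parts in the intertwining relation shows that the class of $\kappa$ is fixed by $c$. As $\nn^{G_E}=0$, it extends uniquely to $G_{E^+}$. We obtain a linear map from the dual of $J/\mm_AJ$ to
\[\Sel=\ker\Bigl(H^1(G_{E^+,T\cup Q},\nn)\to\prod_{w\in T}H^1(E_{\tilde w},\nn)\Bigr).\]
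The cocycle $\kappa$ vanishes on a subgroup mapping onto $D$, and $\nn^D=0$. So a functional in the kernel of our map kills $\kappa$ itself. It is then determined by its values on the $b_w$, which lie in $H^0(E_{\tilde w},\nn)$.

The dual Selmer group is zero by Lemma \ref{TW}(2). We have $\sum_{q\in Q}h^0(E_{\tilde q},\nn(1))=d|Q|-\nu_Q$ by Lemma \ref{TW}(1). At each infinite place $h^1=0$ and $h^0=d(d-1)/2$. By the Greenberg--Wiles formula, $J$ is therefore generated by
\begin{equation}\label{count}
\dim\Sel+\sum_{w\in T}h^0(E_{\tilde w},\nn)=d|Q|-\nu_Q-[E^+:\QQ]\,d(d-1)/2
\end{equation}
elements.

Over $A/J$ we have $r_Q\cong\Ind(\overline\theta\vartheta)$. Here $\vartheta:G_N\to1+\mm_{A/J}$ satisfies $\vartheta\vartheta^c=1$, is unramified outside $Q$, and is trivial at the places above $T$. The images of inertia at the $\nu_Q$ places $\qq$ above the $\tilde q$ generate a subgroup of index at most $h_N$ in $\vartheta(G_N)$. By reciprocity, this subgroup is a quotient of $(\prod_\qq k(\qq)^\times/p^n)/\langle a_j\rangle$. By Lemma \ref{TW}(3), some $\nu_Q-\nu_T$ elements $\gamma_i$ generate a subgroup of index at most $Ch_N$ in $\vartheta(G_N)$.

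Divide $A/J$ by the $\gamma_i-1$, and by one diagonal entry of $\beta_w-1$ for each $w\in T$ and each orbit of $G_{E_{\tilde w}}$ on $\{1,\dots,d\}$. These are $\nu_Q$ elements in all. If we further set $\vartheta=1$, the characteristic polynomials become constant, so $r_Q=\rbar$. Then $\beta_w$ is constant on each orbit, so $\beta_w=1$ and the ring becomes $k$. By Nakayama's lemma our quotient is a quotient of $k[\vartheta(G_N)/\langle\gamma_i\rangle]$. With \eqref{count}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patch} for $(d,p)\ne(2,2)$]
Let $\mathbb U$ be the definite unitary group of rank $d$ for $E/E^+$ which is quasi-split at all finite places. The representation $\pi$ descends to $\mathbb U$. Automorphic representations of $\mathbb U$ have conjugate self-dual Galois representations, unramified at inert places of hyperspecial level. When irreducible, these satisfy local-global compatibility at all split places, including those above $p$. See \cite[Theorem 5.4, Corollary 5.3]{Lab} and \cite{Car}.

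Fix a level $U$ away from $v$, hyperspecial outside $T$, so small that the descent of $\pi$ has $U$-fixed vectors and $UK$ acts freely on $\mathbb U(E^+)\backslash\mathbb U(\mathbf A_{E^+}^\infty)$. At the other $p$-adic places, take as coefficients a lattice in the algebraic representation attached to $\pi$. For $Q=Q_n$ as in Lemma \ref{TW}, replace the level at $q\in Q$ by the kernel of the map from the Iwahori subgroup onto $(k(q)^\times/p^n)^d$. Let $\Delta_Q$ be the product of these quotients. Let $M_Q$ be the homology completed at $v$, localized at $\rbar$ and at the eigenvalues of the $U_q$-operators given by an ordering of the eigenvalues of each $\rbar(\Frob_{\tilde q})$. It is a direct summand of a finite free $\OO[\Delta_Q]\br K$-module.

By Carayol's theorem the Hecke algebra $\TT$ of $M_Q$ carries a lift $r_Q$. By Lemma \ref{TW}(1), every lift of $\rbar|_{G_{E_{\tilde q}}}$ is a sum of characters. Local-global compatibility shows that $\Delta_Q$ acts through their restrictions to inertia, so Lemma \ref{fibre} applies. It also shows that a contributing representation with Iwahori-fixed vectors at $q$ is unramified there. Hence the rank of $M_Q$ over $\OO[\Delta_Q]\br{K_1}$ is at most $d!^{|Q|}$ times the rank of $M_\emptyset$. The embedding dimension of $\TT$ is bounded too, since $|Q|$ is.

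Put $M_Q^\square=M_Q\widehat\otimes_\TT\TT^\square$, and identify $R_0$ with the framed deformation ring at $v$. Let $S$ be the power series ring over $\OO\br{\ZZ_p^{d|Q|}}$ in the entries of the $\beta_w-1$, so that $h=d|Q|+d^2|T|$. The dual of $M_Q(V_\vv)$ is a space of classical forms whose components at $v$ contain $W_\tau$. So $M^\square_Q$ satisfies (P3). For a lattice $V^\circ\subset V_{\uk_0}$, the form $\pi$ gives a quotient $\OO$ of $M_Q^\square(V^\circ)$ on which $R_0$ acts through $r|_{G_{E_v}}$. This point is connected to $\rho_0$ by Lemma \ref{global}(3).

Now patch along a non-principal ultrafilter, as in \cite[\S\S8--9]{Sch}. That is, $R_\infty$ is the inverse limit over $j$ of the ultraproducts of the rings $\TT^\square/\mm^j$, and $M$ is the inverse limit of the ultraproducts of the $M_Q^\square$ modulo the $j$-th power of the maximal ideal of $S\br{K_1}$. These finite objects have bounded order. The action of $G$ passes to the limit, and (P1), (P3) and (P4) hold.

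For $w\in T$ with $\tilde w\ne v$, the map $R_w\to R_\infty$ factors through an $\OO$-flat quotient. Its relative dimension is $d^2$ if $w\nmid p$ \cite[\S1.3]{BLGGT}. If $w\mid p$, we may take the quotient for potentially semistable lifts with fixed regular weights and finitely many inertial types, of relative dimension $d^2+[E_{\tilde w}:\Qp]\,d(d-1)/2$ \cite[Theorem 3.3.4]{Kis08}. The colength in Lemma \ref{fibre} is bounded independently of $n$, so
\[\dim R_\infty/(\mm_{R_w})_{w\in T}\le d|Q|-[E^+:\QQ]\,d(d-1)/2.\]
Adding the relative dimensions at the places other than $v$ gives (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{patch} for $d=p=2$]
Choose a crystalline character $\theta_0$, with weights at least $2$ below those of $\rho_0$, whose reduction is not a constituent of $\rhobar_0$. We run the construction in dimension $3$ for $\rho_0\oplus\theta_0$, and take ordinary parts before patching.

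Let $P$ be the standard parabolic subgroup with Levi factor $G\times F^\times$, and let $N_0$ be the group of integral points of its unipotent radical. Replace completed cohomology by the summand of its $P$-ordinary part on which $F^\times$ acts residually through $\overline\theta_0$. The ordinary part is admissible and is a direct summand of the $N_0$-invariants \cite[\S3]{Eme}. So the new $M_Q$ is finitely generated and projective over $\OO[\Delta_Q]\br{K\times\OO_F^\times}$.

Consider ordinary vectors transforming as $V_\vv\boxtimes\prod_\sigma\sigma^{j_\sigma+2}$, where $j_\sigma\le k_{\sigma,2}-2$. They span a dense subspace, and for each $\vv$ these characters of $\OO_F^\times$ are Zariski dense among all characters. Under the adjunction of \cite[Theorem 4.4.6]{Eme}, such a vector is the image of a function supported on $\overline PN_0$ and constant on $N_0$. The weight is dominant, so this function is locally algebraic for $\GL_3(F)$. Hence the vector is classical.

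For an automorphic representation which contributes, Frobenius on $D_{\rm pst}$ at $v$ has an eigenvalue of the largest slope allowed by the Hodge polygon. The other slopes are smaller by at least $2$, so monodromy does not link them to it. By weak admissibility, the Galois representation at $v$ is an extension of a crystalline character $\theta'$ of weight $(j_\sigma)$ by a representation $\rho'$ of weight $\uk$. The component at $v$ is generic, hence fully induced from $P$. By the geometric lemma, its ordinary part corresponds to the Weil--Deligne representation of $\rho'$, with $F^\times$ acting through $\theta'\cyc^2$. In particular $\rho'$ has type $\vv$. Conversely, $\pi$ contributes.

By density, the lift over $\TT^\square$ at $v$ factors through the quotient $R^P$ which classifies lifts with a rank one quotient lifting $\overline\theta_0$, and $\OO_F^\times$ acts through $R^P$. The rank two subrepresentation, with the basis projecting to the first two coordinate vectors, defines $R_0\to R^P$. Add to $S$ the Iwasawa algebra of a complement $\ZZ_p^{|\Sigma|}$ to the torsion in $\OO_F^\times$, so that $h=3|Q|+9|T|+|\Sigma|$. The bound on the rank, and (P1), (P3) and (P4), follow as before.

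We have $\dim R^P/\mm_{R_0}R^P\le2+(1+|\Sigma|)+(2+2|\Sigma|)$. The three terms account for the position of the subrepresentation, the quotient character, and $Z^1(G_F,\Hom(\overline\theta_0,\rhobar_0))$. Hence $\dim R_\infty/\mm_{R_0}R_\infty$ is at most
\[3|Q|+9(|T|-1)-3|\Sigma|+(5+3|\Sigma|)=h-e.\qedhere\]
\end{proof}

\section{From functions to distributions}

\begin{defi}
Let $\fa\subset\OO\br K$ be generated by the maximal ideal of $\OO\br{K_1}$. A \emph{test map} is an $\OO$-linear map $\Theta:R\to\OO\br K$ such that
\begin{enumerate}
\item for some $c$, we have $\Theta(\mm_R^{cn})\subset\fa^n$ for all $n$;
\item $\Theta(I_\vv)$ kills $V_\vv$ for every regular $\vv$.
\end{enumerate}
\end{defi}

Each of the norms defining the topology of $D(K)$ decays exponentially on the $\fa^n$ \cite[\S\S4--5]{ST}. By (1), $\Theta$ is bounded for this norm on $R[\mm_R^j/\varpi]$ when $j$ is large. So $\Theta$ extends continuously to $\OO(\fX)\to D(K)$. A function $f$ which vanishes on the reduced space $\fX^\vv$ lies in $I_\vv\OO(\fX)$, hence in the closure of $I_\vv[1/p]$. Therefore $\Theta(f)$ kills $V_\vv$.

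\begin{prop}\label{test}
Assume that $L$ is large enough, and let $f\in\OO(\fX)$. Suppose that $\Theta(f)$ kills $V_\uk$ for all test maps $\Theta$ and all regular $\uk$ with $w(\uk)\in\fW^\chi$. Then $f$ vanishes on $\fX^\chi$.
\end{prop}

The proof occupies this section. We may assume that $\rhobar$ is block upper triangular, with absolutely irreducible diagonal blocks $\rhobar_1,\dots,\rhobar_m$. By \cite[Proposition 2.6]{BIP2} and its proof, $\rhobar_i$ has a regular lift $\rho_i$, induced from a crystalline character of an unramified extension, with any prescribed crystalline determinant. By \cite[Lemma 6.5]{BIP1}, we can make $\prod\det\rho_i$ restrict to $\chi$. Twisting by powers of $\cyc^{t_F}$, we arrange that the weights of $\rho_i$ exceed those of $\rho_{i+1}$ by at least $2$. Apply Theorem \ref{patch} to $\rho_0=\bigoplus\rho_i$.

By (P2) there is a finite map $R_0\br{x_1,\dots,x_{h-e}}\to R_\infty$. For a lattice $V^\circ\subset V_\uk$, the module $M(V^\circ)$ is finite free over $S$, so its support has pure dimension $h+1$. By (P3), the image of this support is a union of irreducible components of $\Spec(R_0/I^0_\uk)\br{x_1,\dots,x_{h-e}}$. It is therefore defined by an ideal $\mathfrak b_\uk\subset R_0$, whose zero set is open and closed in the smooth space $\fX_0^\uk$. Let $\cA_0\subset\fX_0$ be the union of these zero sets over all regular $\uk$. By (P4), $\rho_0\in\cA_0$.

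\begin{lem}\label{fern}
If an affinoid open $U\subset\fX_0$ meets $\cA_0$, then the Zariski closure $Y$ of $\cA_0\cap U$ in $U$ has dimension $\dim\fX_0$.
\end{lem}
\begin{proof}
The smooth locus of $Y$ contains a point of $\cA_0$, and so a non-empty open subset of some $\fX_0^\uk$ lying in $\cA_0$. By \cite[Lemma 4.2]{Nak}, this subset contains a benign point $y$. This means that all refinements are non-critical, and no two Frobenius eigenvalues have ratio $1$ or the residue cardinality of $F$.

The trianguline variety $X_{\rm tri}$ has dimension $e+d|\Sigma|$, and it is smooth at the $d!$ points $(y,\delta)$ given by the refinements \cite[Theorem 2.6]{BHS}. The images of its tangent spaces at these points span the tangent space of $\fX_0$ at $y$ \cite[Corollary 3.13]{HMS}. So it suffices to show that a neighbourhood of each $(y,\delta)$ maps into $Y$.

Let $\Pi=\Hom^{\rm cont}_\OO(M,L)$, and let $\mathcal E$ be the support of the Jacquet module of its $R_\infty$-analytic vectors. We use the following facts from \cite[\S3, especially 3.11, 3.12, 3.19, 3.21]{BHS}, whose proofs depend only on (P1) and (P3). The space $\mathcal E$ has pure dimension $h+d|\Sigma|$. Every point of algebraic weight has arbitrarily small neighbourhoods in which the points arising from the modules $M(V_{\uk'})$ are Zariski dense. After the usual twist of the character, $\mathcal E$ maps to $X_{\rm tri}$.

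Choose a point of $R_\infty$ above $y$ in the support of $M(V_\uk)$. By (P3), its eigenspace in $\Pi$ contains the tensor product of $V_\uk$ with the irreducible unramified principal series attached to $y$. So each $(y,\delta)$ lifts to a point $z\in\mathcal E$. A neighbourhood of $z$ maps into $Y$, by the density just recalled. The map $\mathcal E\to X_{\rm tri}\times\mathbb B$, with $\mathbb B$ the open polydisc of dimension $h-e$, is finite. Both sides have the same dimension, and the target is smooth at the image of $z$. So a function on the target which vanishes at all points of $\mathcal E$ near $z$ is zero near the image of $z$. Apply this to the equations of $Y$.
\end{proof}

Let $\nu(s)$ be the block scalar matrix with entries $s^{m-1},\dots,s,1$. For $x\in\fX$, the $s$ with $|s|<1$ for which $\nu(s)\rho_x\nu(s)^{-1}$ lifts $\rhobar_0$ form an annulus $\epsilon<|s|<1$. The number $\epsilon$ is bounded away from $1$ when $x$ stays in an affinoid. Call the resulting points $x_s\in\fX_0$. If $x\in\fX^\uk$, then the connected component of $x_s$ in $\fX_0^\uk$ does not depend on $s$. It depends only on the connected component of $x$, since two points of that component lie in a connected affinoid. Let $\cA$ be the set of $x$ with $x_s\in\cA_0$.

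\begin{lem}\label{autdense}
The set $\cA\cap\fX^\chi$ is Zariski dense in $\fX^\chi$.
\end{lem}
\begin{proof}
We construct crystalline lifts $\rho^{(j)}$ of the first $j$ blocks of $\rhobar$ such that $\rho^{(j)}_s$ is connected to $\rho_1\oplus\dots\oplus\rho_j$. Take $\rho^{(1)}=\rho_1$. By \cite[Theorem 6.3.2]{EG}, the first $j+1$ blocks have a crystalline lift $\rho^{(j+1)}$ which is an extension of $\rho_{j+1}$ by a lift $\rho'$ on the same crystalline component as $\rho^{(j)}$. The last off-diagonal block of $\rho_s^{(j+1)}$ is residually zero. Scaling it connects $\rho_s^{(j+1)}$ to $\rho'_s\oplus\rho_{j+1}$, which completes the induction.

Thus $x=\rho^{(m)}$ lies in $\cA\cap\fX^\chi$. Conjugation by $\nu(s)$ identifies a neighbourhood of $x$ in $\fX$ with a neighbourhood of $x_s$ in $\fX_0$, and matches $\cA$ with $\cA_0$. We conclude by Lemma \ref{fern} and the irreducibility of $\fX^\chi$.
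\end{proof}

Now let $s$ be a variable, and put $B=R_0\br s$. The representation $\nu(s)\rhobar\nu(s)^{-1}$ defines a surjection $B\to k\br s$ of $\OO\br s$-algebras. Let $\fQ$ be its kernel, and let $\widehat B=\varprojlim B[1/s]/\fQ^n$. Write $\rho_B$ for the universal lift of $\rhobar_0$.

\begin{lem}\label{transfer}
There is a homomorphism $R\to\widehat B$ which takes the universal lift of $\rhobar$ to $\nu(s)^{-1}\rho_B\nu(s)$. It maps $\mm_R$ into $\fQ\widehat B$, and $I_\vv$ into $I^0_\vv\widehat B$ for every $\vv$.
\end{lem}
\begin{proof}
Let $B^+$ be the completion of $B[s^{-m}\fQ]\subset B[1/s]$ along the ideal generated by $s^{-m}\fQ$. The quotient by this ideal is $k\br s$. So $B^+$ is also the completion at a maximal ideal with residue field $k$. It maps to $\widehat B$. Taking Teichm\"uller lifts of the entries, write $\rho_B(g)=\nu(s)[\rhobar(g)]\nu(s)^{-1}+X(g)$ with $X(g)\in M_d(\fQ)$. This shows that $\nu(s)^{-1}\rho_B\nu(s)$ is a continuous representation over $B^+$, equal to $\rhobar$ modulo $s^{-m}\fQ$. We obtain $R\to B^+\to\widehat B$, sending $\mm_R$ into $\fQ\widehat B$.

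If $I^0_\vv\not\subset\fQ$, then $I^0_\vv\widehat B=\widehat B$. Otherwise apply the same construction to $B/I_\vv^0B$. We get a ring $B_\vv^+$ through which $R\to\widehat B/I^0_\vv\widehat B$ factors. It is reduced, by excellence, and $\varpi s$ is not a zero divisor in it. So its $\Qpbar$-points with $s\ne0$ are Zariski dense. At each of them the lift of $\rhobar$ is conjugate to a point of $\fX_0^\vv$, and hence lies in $\fX^\vv$. Thus $I_\vv$ maps to zero in $B^+_\vv$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
By Lemma \ref{autdense} it is enough to show that $f(x)=0$ for $x\in\cA\cap\fX^\chi$. Let $\uk$ be the weight of $x$, and let $x$ take values in $\OO'$, with uniformizer $\varpi'$. Then $\nu(s)\rho_x\nu(s)^{-1}$ is a lift of $\rhobar_0$ to the regular ring $C=\OO'\br{s,u}/(s^mu-\varpi')$. All its $\Qpbar$-points lie in $\cA_0$, so $\mathfrak b_\uk$ maps to zero in $C$. Let $A_0$ be the $p$-adic completion of $\OO'\br s[1/s]$. The composite $\xi:B\to C\to A_0$ sends $\fQ$ into $\varpi'A_0$, so it extends to $\widehat B$. The resulting map $R\to\widehat B\to A_0$ is $x$.

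Extend $\xi$ by $x_i\mapsto0$. Since $R_\infty$ is finite over $R_0\br{x_1,\dots,x_{h-e}}$ and $\xi(\mathfrak b_\uk)=0$, we can extend it further to $\xi:R_\infty\br s\to A$, with kernel in the support of $M(V^\circ)\br s$. Here $V^\circ\subset V_\uk$ is a lattice and $A$ is the ring of integers of a finite extension of $A_0[1/p]$. Put
\[A\br K=\varprojlim A\otimes_\OO\OO\br K/\fa^n,\qquad P=M\otimes_{S\br K}A\br K.\]
Then $P$ is finitely generated and projective over $A\br K$, and $B$ acts on it, with $s$ acting through $A^\times$.

Each $P/P\fa^n$ has finite length over $A$, so its $\fQ$-power torsion is a canonical direct summand. In the limit we obtain a direct summand $P'\subset P$ on which $\widehat B$ acts, and hence $R$. By Lemma \ref{transfer} and (P3), we have $\mm_R^cP'\subset P'\fa$ for some $c$, and $I_\vv$ kills $P'(V_\vv)$ for every regular $\vv$.

Write $P'$ as a summand of a finite free module. Then $R$ acts by matrices over $A\br K$, and composing any entry with any $\OO$-linear form $A\to\OO$ gives a test map. These linear forms separate the points of $A$. The action of $R$ on $P'(V_\uk)$ extends continuously to $\OO(\fX)$, and by our hypothesis $f$ acts as zero. On the other hand, by the choice of $\xi$, the space $P(V_\uk)$ has a non-zero quotient on which $B$ acts through $\xi$. This is a quotient of $P'(V_\uk)$, because $\xi(\fQ)\subset\mm_A$. On it $R$ acts through $x$, and so does $\OO(\fX)$ by continuity. Thus $f(x)=0$.
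\end{proof}

\section{Density with varying determinant}

\begin{thm}\label{ample}
If $\Lambda$ is ample, then $\cS_\Lambda$ is Zariski dense in $\fX^\chi$.
\end{thm}
\begin{proof}
If $f\in\OO(\fX)$ vanishes on $\cS_\Lambda$, then every $\Theta(f)$ kills $V_\vv$ for all regular $\vv\in\Lambda$. Apply Propositions \ref{dist} and \ref{test}.
\end{proof}

The group $S_d^\Sigma$ acts on $\fW$ by permuting the functions $k_{\sigma,i}$. The coefficients of the Sen polynomial are analytic on $\fX$ \cite{Sen}. Together with the determinant, they give a morphism $\fX\to\fW/S_d^\Sigma$. For a function $g$ on $\fW^\chi$ or on $\mathbb A$, let $g^\sharp$ be the product of its translates under $S_d^\Sigma$. We may pull $g^\sharp$ back to $\fX^\chi$, and its value at a point of type $\vv$ is $g^\sharp(w(\vv))$.

\begin{proof}[Proof of Theorem \ref{C}]
We work on one component $\fX^\chi$, and keep the types with $w(\vv)\in\fW^\chi$. A finite union of bounded sets of weights lies in the zero set of a non-zero polynomial in the gaps. So if $w(\Lambda)$ is Zariski dense, then $\Lambda$ is ample and Theorem \ref{ample} applies.

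If $g\ne0$ vanishes on $w(\Lambda)$, then $g^\sharp$ vanishes on $\cS_\Lambda$. The points $w(\uk_0+t_F\uk')$, with $\uk'$ any weight, are Zariski dense in $\fW^\chi$. So the weights $\uk$ with $g^\sharp(w(\uk))\ne0$ form an ample set, and one of them occurs in $\fX^\chi$. Hence $g^\sharp$ is not zero on $\fX^\chi$.
\end{proof}

\section{Density with fixed determinant}

For the necessity of the condition in Theorem \ref{B} we need a finiteness statement in which the weights are not bounded.

\begin{prop}\label{finite}
Only finitely many inertial types occur at the de Rham points of an affinoid $U\subset\fX$.
\end{prop}
\begin{proof}
We prove this for any family of representations over an affinoid. After inducing, we may assume that $F=\Qp$. Only finitely many inertial types of bounded dimension are trivial on a given ramification group $G_\Qp^u$. So it suffices to find one $u$ which works for the types $\tau_x$ of all de Rham points $x$.

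The family has a $(\varphi,\Gamma)$-module $D$ over $U\times\{\varrho\le|X|<1\}$, for some $\varrho$ such that $t=\log(1+X)$ has no zero on the circle $|X|=\varrho$. On the Banach module of sections over this circle, an open subgroup $\Gamma_0\subset\Gamma$ acts by $\exp(\log\cyc(\gamma)\nabla)$, with $\nabla$ bounded; see \cite[\S2.2]{KPX}.

At a de Rham point, the connection $t^{-1}\nabla$ has only apparent singularities. Removing them gives a differential module on $\varrho\le|X|<1$, which near the boundary is Berger's $N_{\rm dR}$ \cite[\S5]{Ber}. Its monodromy representation is the restriction of $\tau_x$ to the inertia group of the field of norms \cite{Mar}. Let $\phi_x(\eta)$ be minus the logarithm of its intrinsic generic radius of convergence at $|X|=\exp(-\eta)$. The function $\phi_x$ is convex, and near $0$ it equals $b_x\eta$, where $b_x$ is the largest ramification break of the monodromy representation \cite[Theorems 11.3.2, 19.4.1]{Ked}. Since $\nabla$ is bounded, $\phi_x(-\log\varrho)$ is bounded independently of $x$. Hence so is $b_x$.

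The field of norms respects the ramification filtrations, up to a fixed renumbering \cite[\S3.3]{Win}. So there is a $u_0$ such that every $\tau_x$ is trivial on $G_\Qp^{u_0}\cap\ker\cyc$. Thus $\tau_x|_{G_\Qp^{u_0}}$ is a sum of restrictions of finite order characters $\alpha$ of $\Gamma$. The $\alpha$-isotypic part, twisted by $\alpha^{-1}$, is an inertial type which is trivial on $G_\Qp^{u_0}$. It therefore becomes trivial over a finite extension $F'$ which does not depend on $x$.

Replace $D$, $\varrho$ and $\Gamma_0$ by the objects attached to the family obtained by restricting to $G_{F'}$ and inducing back. The space $D_{\rm cris}$ of its fibre at $x$, twisted by $\alpha^{-1}$, is non-zero. By \cite[Theorem 3.6]{Ber} it consists of sections of $D_x[1/t]$ near the boundary on which $\Gamma$ acts by $\alpha$. This space is finite dimensional and $\varphi$ is bijective on it. Applying the usual left inverse of $\varphi$ repeatedly, we see that these sections extend to $|X|\ge\varrho$. They are killed by $\nabla$, so $\alpha$ is trivial on $\Gamma_0$. Any $u\ge u_0$ such that $G_\Qp^u$ maps into $\Gamma_0$ now works.
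\end{proof}

Let $\chi$ be the restriction of $\psi$ to $\mu_{p^\infty}(F)$. Let $\mathcal X$ be the formal torus of residually trivial characters of $G_F$ which are trivial on $\mu_{p^\infty}(F)$. Twisting defines a map
\begin{equation}\label{twist}
R^\chi\to R^\psi\widehat\otimes_\OO\OO(\mathcal X).
\end{equation}
It is a base change of the $d$-th power map of $\mathcal X$ \cite[\S5]{BIP1}, and so is finite free. For $f\in\OO(\fX^\psi)$, let $Nf\in\OO(\fX^\chi)$ be the norm of $f\otimes1$. If $f\ne0$ then $Nf\ne0$, and if $f\in R^\psi$ then $Nf\in R^\chi$.

Let $\Lambda$ be a set of types compatible with $\psi$. For $\un\in\ZZ^\Sigma$ put $\Lambda_\un=\{(\uk+t_F\un,\tau):(\uk,\tau)\in\Lambda\}$. These types share the character
\[\omega_\un=(\psi\circ\Art_F)\prod_\sigma\sigma^{dt_Fn_\sigma},\]
and the $\omega_\un$ are Zariski dense in $\mathcal W^\chi$. As in \cite[Lemma 4.1]{BIP2}, every point of $\cS_{\Lambda_\un}$ is the twist of a point of $\cS^\psi_\Lambda$ by a crystalline character in $\mathcal X$. Hence
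\begin{equation}\label{norm}
\text{if $f$ vanishes on $\cS_\Lambda^\psi$, then $Nf$ vanishes on $\cS_{\Lambda_\un}$ for all $\un$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (2). Remove from $\bigcup_\un\Lambda_\un$ a bounded set of weights for each $\tau$. This removes from each $\Lambda_\un$ finitely many weights for each $\tau$. By (2), a function on $\fW^\chi$ which vanishes at the remaining types vanishes on every $\{\omega_\un\}\times\mathbb A$, and so is zero. Thus $\bigcup_\un\Lambda_\un$ is ample, and (1) follows from \eqref{norm} and Theorem \ref{ample}.

Suppose that $g$ violates (2). Then $\cS_\Lambda^\psi$ is contained in the union of the zero set of $g^\sharp$ and of certain spaces $\fX^\vv\cap\fX^\psi$, finitely many for each $\tau$. By Proposition \ref{finite} these spaces form a locally finite family. By \eqref{small} their union is a proper closed analytic subset. The set of all compatible types with $g^\sharp(\gap(\uk))\ne0$ satisfies (2), so one of them occurs in $\fX^\psi$, and $g^\sharp$ is not zero on $\fX^\psi$. As $\fX^\psi$ is irreducible, (1) fails.
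\end{proof}

\section{Density in the spectrum of the deformation ring}

\begin{proof}[Proof of Theorem \ref{A}]
A finite $\Lambda$ does not give a dense set, by \eqref{small}. Let $\Lambda$ be infinite, and let $f\in R^\psi$ vanish on $\cS^\psi_\Lambda$. Lift $Nf$ to $f'\in R$, let $\Theta$ be a test map, and put $\lambda=\Theta(f')\in\OO\br K$. By \eqref{norm}, $\lambda$ kills $V_\vv$ for all $\vv\in\Lambda_\un$. By Proposition \ref{meas}, it vanishes on the continuous functions with central character $\widetilde\omega_\un$, for every $\un$.

Let $\zeta$ be as in the proof of Proposition \ref{dist}, and let $\phi$ be a continuous function on $K/Z$. The function $\omega\mapsto\lambda(\widetilde\omega(\zeta)\phi)$ is analytic on $\mathcal W^\chi$ and vanishes at all $\omega_\un$, so it is zero. Hence $\lambda$ kills every $V_\uk$ with $w(\uk)\in\fW^\chi$. Proposition \ref{test} gives $Nf=0$, and so $f=0$.
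\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
For (1), apply Theorem \ref{A} to the set of regular compatible types which do not occur.

For (2), fix $\chi$. Choose a de Rham lift $\psi$ of $\det\rhobar$ with weights $\sum_ik_{\sigma,i}$ which restricts to $\chi$. Let $F_d/F$ be unramified of degree $d$. There are infinitely many finite order characters of $\OO_{F_d}^\times$ with $d$ distinct conjugates and a given finite order restriction to $\OO_F^\times$. Inducing their extensions to $G_{F_d}$ gives infinitely many supercuspidal $\tau$ with $(\uk,\tau)$ compatible with $\psi$. By Theorem \ref{A}, the points in question are dense in $\Spec R^\psi$. They are stable under twisting by the characters of finite order in $\mathcal X$, and these are Zariski dense in $\Spec\OO(\mathcal X)$. So an element of $R^\chi$ which vanishes at all of them lies in the kernel of \eqref{twist}, and is zero.
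\end{proof}

\end{document}
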